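\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[lemma]{Condition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathsf{E}}

\title{Stochastic kinetic models:\\ Global dynamic independence without likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowsher proved that if a set of species $D$ separates $A$ from $B$ in the
kinetic independence graph of a stochastic kinetic model, then the histories
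of $A$ and $B$ are conditionally independent given a history of the jumps in
$D$. A short proof is given under the original hypotheses. The reactions are
divided into two sides driven by independent clocks, and each jump in $D$ is
the outcome of a race between the sides. Disclosing the outcome of a race
preserves conditional independence, so the theorem follows by induction on the
jumps. No density or change of measure is used, and the argument applies to
non-Poisson clocks as well.
\end{abstract}

\section{Introduction and summary}

A stochastic kinetic model (SKM) is a jump process for the numbers of molecules
in a network of chemical reactions. Its kinetic independence graph (KIG)
records which species enter the rates at which other species change. The main
theorem of Bowsher \cite[Corollary 4.6]{Bowsher} states that, for a partition
$[A,B,D]$ of the species and under mild conditions on the reactions,
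separation of $A$ from $B$ by $D$ in the undirected KIG implies
\[
\F_t^A\indep\F_t^B\mid\F_t^{D^*},\qquad t\ge0.
\]
Here $\F_t^A$ and $\F_t^B$ are the histories of $A$ and $B$. The history
$\F_t^{D^*}$ records each jump in $D$, whether it also changed $A$, and whether
it also changed $B$. The modularization methods of \cite{Bowsher} rest on this
result.

The original proof has three stages. The independence is proved under a Poisson
reference measure. The likelihood is then factorized, which requires a
stopping time argument for each of several classes of reaction. Finally, a
lemma on Radon--Nikodym derivatives transfers the independence to the law of
the SKM. I know of no other proof of the theorem. Reference measures and their
densities are also the basis of the related path space results of Ganguly and
Ramanan \cite{GR} for interacting jump processes and of Sakthivadivel
\cite{Sak} for diffusions. For graphical separation in point processes and
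composable processes more generally, see \cite{Didelez,Niemiro}.

This paper replaces the three stages by one observation. Suppose that two
parties hold independent data and that each computes a time from its own data.
Their data remain independent given the earlier time and the identity of its
owner. The reason is that this information amounts to two statements, each made
by a single party: the winner states its time, and the loser confirms that its
own is no earlier. Under the graphical separation, $\F_t^{D^*}$ is generated by
a sequence of such races. Besides elementary properties of conditional
expectation, the proof needs only the usual construction of an SKM from Poisson
clocks and the martingale convergence theorem.

Several ingredients are borrowed. That a statement by one party preserves
conditional independence is the weak union rule \cite{Dawid}. Its repeated use
corresponds to the rectangle property of communication protocols \cite{KN}, and
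a race between private clocks is the buzzer protocol of Braverman, Garg,
Pankratov and Weinstein \cite{BGPW}. In discrete time, where no race arises,
Lacker, Ramanan and Wu \cite[Theorem 3.2]{LRW} prove conditional independence
of trajectories by induction on time. Solving a subsystem from its own noise
and its inputs is a standard device in causal modeling; see \cite{BM} for
stochastic differential equations. The chemical facts in parts (a) and (b) of
Lemma~\ref{sides} are essentially in \cite[Appendix A]{Bowsher}, and are proved
again here. The contribution is the reduction of the theorem to a sequence of
races, which is exact and needs no discretization of time.

Section~\ref{sec2} constructs the SKM. Section~\ref{sec3} states the hypotheses
and divides the reactions into two sides. Section~\ref{sec4} gives the race
lemma and the independence theorem, with Bowsher's result as
Corollary~\ref{main}. Section~\ref{sec5} notes a limit of the method. The two
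measure-theoretic proofs are in Appendix~\ref{appA}. Appendix~\ref{appB}, which
is not needed for the main result, recovers the two intermediate theorems of
\cite{Bowsher}.

\section{SKMs and counting processes}\label{sec2}

\subsection{The SKM and its histories}

Let $\V$ be a finite set of species and $\M$ a finite set of reactions.
Reaction $m$ consumes $\alpha_{im}$ and produces $\beta_{im}$ molecules of
species $i$. Its reactants are $R[m]:=\{i:\alpha_{im}>0\}$, its products are
$P[m]:=\{i:\beta_{im}>0\}$, and its net effect is the vector $S_m$ with entries
$S_{im}:=\beta_{im}-\alpha_{im}$. The vectors $S_m$ are distinct. The rate
function $\lambda_m:\mathbb{Z}^{\V}\to[0,\infty)$ depends only on the
coordinates in $R[m]$. (A rate specified only for nonnegative reactant levels
is extended by zero.)

\begin{definition}\label{skm}
An \emph{SKM} is a process $X(s)=X(0)+\sum_mS_mN_m(s)$, where $X(0)$ is
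deterministic and $N_m(s)$ counts the occurrences of $m$ in $(0,s]$, with the
following dynamics. On entering state $x$, and given the past, the process
waits an exponential time of rate $\sum_m\lambda_m(x)$. It then independently
selects reaction $m$ with probability proportional to $\lambda_m(x)$. If the
total rate is zero, it stays at $x$. It is assumed that almost surely each
bounded interval contains finitely many reactions.
\end{definition}

For $C\subseteq\V$, let $x^C$ be the vector $x$ with its coordinates outside
$C$ set to zero. Write $\Delta(C):=\{m:S_m^C\ne0\}$ for the reactions that
change $C$, and $\F_t^C:=\sigma(X^C(s);s\le t)$ for the internal history of
$C$.

\subsection{Constructing the SKM from clocks}\label{sec22}

Let $\Pi_m$, $m\in\M$, be independent unit-rate Poisson processes, called
\emph{clocks}. Take a set of reactions $L\subseteq\M$ and a right-continuous
step function $z$ with values in $\mathbb{Z}^{\V}$. The \emph{run of $L$ with
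input $z$} is the solution of
\begin{equation}\label{run}
n_m(s)=\Pi_m\biggl(\int_0^s\lambda_m\Bigl(z(r)+\sum_{k\in L}S_kn_k(r)\Bigr)\,dr\biggr),
\qquad m\in L.
\end{equation}
These equations are solved pathwise, one jump at a time. At a time $s$ already
reached, let $\rho_m$ be the value of the integrand, and let $e_m>0$ be the
distance from the value of the integral to the next point of $\Pi_m$. Nothing
changes until $z$ jumps or time $s+\min_m e_m/\rho_m$ arrives, where
$e_m/0:=\infty$. In the latter case the minimizing $n_m$ increase by one. The
run therefore exists uniquely up to a possible explosion time, at which we end
it, and it is a measurable function of $(\Pi_m)_{m\in L}$ and $z$. The
integrals up to time $s$ do not involve $z(s)$, so uniqueness gives the
following causality property.
\begin{itemize}
\item[(C)] If two inputs agree on $[0,s)$ and one of the two runs exists on the
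closed interval $[0,s]$, then so does the other, and they agree on $[0,s]$.
\end{itemize}

The run of $\M$ with constant input $X(0)$ has the law of $N=(N_m)_{m\in\M}$.
This is Kurtz's random time change representation
\cite[Chapter 6, Section 4]{EK}. Indeed, by lack of memory, just after each
reaction the $e_m$ are independent standard exponential variables, independent
of the past. The minimum of the $e_m/\rho_m$ and its index thus have the law
required by Definition~\ref{skm}.

Conditional independence of histories depends only on the law of $N$, so we
take $N$ to be this run. We discard the null set on which it explodes or two
reactions occur together.

\section{Kinetic independence graphs}\label{sec3}

The KIG has vertex set $\V$, with an edge $i\to k$ for $i\ne k$ whenever $i$ is
a reactant of a reaction that changes $k$. Fix a partition $[A,B,D]$ of $\V$.
The separation $A\perp_{G^\sim}B\mid D$ in the undirected KIG $G^\sim$ means
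that no edge joins $A$ and $B$. Equivalently,
\begin{equation}\label{sep}
m\in\Delta(A)\ \Rightarrow\ R[m]\cap B=\varnothing,\qquad
m\in\Delta(B)\ \Rightarrow\ R[m]\cap A=\varnothing.
\end{equation}
The conditioning history and the regularity assumptions are those of
\cite[Definitions 4.2 and 4.3, Condition 4.3]{Bowsher}.

\begin{definition}\label{label}
A reaction $m$ is \emph{visible} if $m\in\Delta(D)$, and its \emph{label} is
then
\[
\bigl(S_m^D,\ 1\{m\in\Delta(A)\},\ 1\{m\in\Delta(B)\}\bigr).
\]
The process $N^{D^*}$ has one component for each label, namely the sum of the
$N_m$ over the reactions with that label. Set
$\F_t^{D^*}:=\sigma(N^{D^*}(s);s\le t)$.
\end{definition}

\begin{definition}\label{std}
An SKM is \emph{standard} if (i) no $S_m$ is zero; (ii) no species is left
unchanged by all reactions; (iii) a reaction without reactants has a single
product; and (iv) a reaction with reactants changes at least one of them and
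leaves at most one of them unchanged.
\end{definition}

\begin{condition}\label{cond}
Let $\Gamma:=\Delta(A)\cap\Delta(B)$. (i) For $m\in\Gamma$, the entries of
$S_m$ are nonpositive on $R[m]$ and nonnegative on $P[m]$. (ii) The vectors
$S_m^-:=(\min\{S_{im},0\})_{i\in\V}$, $m\in\Gamma$, are distinct.
\end{condition}

Now divide the reactions into two \emph{sides}, those that involve $A$ and the
rest:
\[
\M_A:=\Delta(A)\cup\{m:R[m]\cap A\ne\varnothing\},\qquad
\M_B:=\M\setminus\M_A.
\]
The inputs that the sides receive from each other are
\[
z_A(s):=X(0)+\sum_{k\in\M_B}S_k^{A\cup D}N_k(s),\qquad
z_B(s):=X(0)+\sum_{k\in\M_A}S_k^{B\cup D}N_k(s).
\]

\begin{lemma}\label{sides}
For a standard SKM satisfying Condition~\ref{cond} and \eqref{sep}:
\begin{itemize}
\item[(a)] $R[m]\subseteq A\cup D$ for $m\in\M_A$, and $R[m]\subseteq B\cup D$
for $m\in\M_B$;
\item[(b)] $\M_A\cap\Delta(B)=\Gamma$, and each reaction in $\Gamma$ is visible
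and is the only reaction with its label;
\item[(c)] the label of a visible reaction determines its side;
\item[(d)] $z_A(s)$ and $z_B(s)$ are fixed affine functions of $N^{D^*}(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The claim for $\M_B$ holds by definition. Suppose $m\in\M_A$ has a reactant
in $B$. By \eqref{sep} it does not change $A$, so it has a reactant in $A$, so
it does not change $B$. It then leaves two reactants unchanged, contrary to
Definition~\ref{std}(iv).

(b) A reaction that changes $B$ has no reactant in $A$, which gives the
equality. Let $m\in\Gamma$, so that $R[m]\subseteq D$ by \eqref{sep}. Since $m$
changes two species, it has a reactant by Definition~\ref{std}(iii), and it
changes one by (iv). Hence it is visible. Negative entries of $S_m$ occur only
at reactants, so $S_m^D$ determines $S_m^-$. Any reaction with the same label
thus lies in $\Gamma$ and has the same negative part. It equals $m$ by
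Condition~\ref{cond}(ii).

(c) A reaction that changes $A$ is in $\M_A$. One that changes $B$ but not $A$
is in $\M_B$, by (b). If $m$ changes neither, then $S_m=S_m^D$, and the label
determines $m$ itself.

(d) For $k\notin\Gamma$, the coefficient of $N_k$ in the sum where it appears
is $S_k^D$, by the definition of $\M_B$ and by (b). This vector is part of the
label if $k$ is visible, and is zero otherwise. For $k\in\Gamma$, $N_k$ is a
component of $N^{D^*}$ by (b).
\end{proof}

The vector $z_A+\sum_{k\in\M_A}S_kN_k$ agrees with $X$ on $A\cup D$, and
likewise for $B$. Part (a) therefore shows that
\begin{equation}\label{own}
(N_m)_{m\in\M_i}\text{ is the run of $\M_i$ with input $z_i$},\qquad i\in\{A,B\}.
\end{equation}

\section{Global dynamic independence}\label{sec4}

\subsection{Preliminaries and outline of argument}

For random elements $U,V,H$, the statement $U\indep V\mid H$ means that
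\begin{equation}\label{ci}
\E[f(U)g(V)\mid H]=\E[f(U)\mid H]\,\E[g(V)\mid H]\quad\text{a.s.}
\end{equation}
for all bounded measurable $f,g$. Equivalently,
$\E[g(V)\mid U,H]=\E[g(V)\mid H]$ for all such $g$
\cite[Chapter 6]{Kallenberg}. The same notation is used for $\sigma$-fields.

\begin{lemma}[Race lemma]\label{race}
Suppose $U\indep V\mid H$. Let $a$ be a measurable function of $(U,H)$ and $b$
a measurable function of $(V,H)$, both with values in a space carrying a
measurable total order. Then
\[
U\indep V\mid\bigl(H,\ \min(a,b),\ 1\{a\le b\}\bigr).
\]
\end{lemma}

The proof is in Appendix~\ref{appA1}. The lemma will be applied to the clocks
of the two sides,
\[
U:=(\Pi_m)_{m\in\M_A},\qquad V:=(\Pi_m)_{m\in\M_B},
\]
with $H$ the list of visible reactions so far. From $H$ and its own clocks,
each side computes the visible reaction it would perform next if its input
never changed again. The earlier of the two proposals is the one that occurs,
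and its label shows which side made it. Adding it to the list therefore keeps
$U$ and $V$ conditionally independent.

\subsection{Global independence theorems}

\begin{theorem}\label{clocks}
For a standard SKM satisfying Condition~\ref{cond}, the separation
$A\perp_{G^\sim}B\mid D$ implies $U\indep V\mid\F_t^{D^*}$ for every $t\ge0$.
\end{theorem}

Appendix~\ref{appA2} carries out the induction just outlined. Bowsher's theorem
is an immediate consequence.

\begin{corollary}\label{main}
Let $[A,B,D]$ be a partition of the species of a standard SKM, and let
Condition~\ref{cond} hold. If $A\perp_{G^\sim}B\mid D$, then
$\F_t^A\indep\F_t^B\mid\F_t^{D^*}$ for every $t\ge0$.
\end{corollary}

\begin{proof}
By \eqref{own} and Lemma~\ref{sides}(d), the paths on $[0,t]$ of the $N_m$ are
measurable with respect to $\sigma(U)\vee\F_t^{D^*}$ for $m\in\M_A$, and with
respect to $\sigma(V)\vee\F_t^{D^*}$ for $m\in\M_B$. The first $\sigma$-field
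contains $\F_t^A$, because $\Delta(A)\subseteq\M_A$. The second contains
$\F_t^B$, because $\Delta(B)\subseteq\M_B\cup\Gamma$ and each $N_m$ with
$m\in\Gamma$ is a component of $N^{D^*}$. By Theorem~\ref{clocks}, the two
$\sigma$-fields are conditionally independent given $\F_t^{D^*}$.
\end{proof}

\begin{remark}
The Poisson law of the clocks serves only to identify $N$ as an SKM. The
theorem and corollary hold, with the same proofs, when the clocks are arbitrary
simple counting processes, provided that $U$ is independent of $V$ and that $N$
almost surely has no explosion and no simultaneous reactions. The law of such a
process need not have a density with respect to a Poisson law. Note also that
Definition~\ref{std}(i), (ii) and Condition~\ref{cond}(i) are not used in these
proofs.
\end{remark}

Theorems 4.4 and 4.5 of \cite{Bowsher}, the intermediate steps of the original
proof, can be recovered as well. Let $\tilde{\mathsf{P}}$ be the law under
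which the $N_m$ are independent unit-rate Poisson processes. The likelihood of
the SKM on $[0,t]$ relative to $\tilde{\mathsf{P}}$ is \cite{Jacobsen}
\begin{equation}\label{lik}
\mathcal{L}_t=\prod_{m\in\M}\biggl[\exp\Bigl\{t-\int_0^t\lambda_m(X(s))\,ds\Bigr\}
\prod_{s\le t:\,N_m(s)>N_m(s-)}\lambda_m(X(s-))\biggr].
\end{equation}

\begin{proposition}\label{extra}
Under the hypotheses of Corollary~\ref{main}, including the separation,
$\F_t^A\indep\F_t^B\mid\F_t^{D^*}$ also holds under $\tilde{\mathsf{P}}$.
Moreover, $\mathcal{L}_t=\psi_A\psi_B$, where $\psi_i\ge0$ is measurable with
respect to $\F_t^i\vee\F_t^{D^*}$ for $i\in\{A,B\}$.
\end{proposition}

The proof is in Appendix~\ref{appB}.

\subsection{The history of the separator}

The race lemma explains why the conditioning is on $\F_t^{D^*}$ and not on
$\F_t^D$. Its indicator cannot be omitted. If $a$ and $b$ are independent with
a common continuous law on the line, then exactly one of them equals
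$\min(a,b)$, and they are dependent given that minimum alone. This is what
happens in the counterexample $A\rightleftharpoons D\to B$ of
\cite[Theorem 4.7]{Bowsher}, where the loss of a molecule of $D$ does not show
which side took it. When $S_m^D$ determines the label of every visible
reaction, the two histories coincide and Corollary~\ref{main} holds with
$\F_t^D$.

\section{Directions for future research}\label{sec5}

The induction requires that the events seen by the separator can be listed in
time order. It does not cover a separator that diffuses or that jumps
infinitely often in bounded time, as in chemical Langevin approximations. It
would be useful to know whether a version of the race lemma gives an equally
direct argument for those models.

\appendix

\section{Proofs for global dynamic independence}\label{appA}

\subsection{Proof of Lemma~\ref{race}}\label{appA1}

Call a random element $G$ \emph{separating} if $U\indep V\mid G$. If $G$ is
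separating and $W$ is a measurable function of $(U,G)$, then $(G,W)$ is
separating. Indeed,
\[
\E[g(V)\mid U,G,W]=\E[g(V)\mid U,G]=\E[g(V)\mid G],
\]
and the right side is $\sigma(G,W)$-measurable, so it also equals
$\E[g(V)\mid G,W]$. By symmetry the same holds if $W$ is a measurable function
of $(V,G)$.

Put $I:=1\{a\le b\}$. Since $a$ is a function of $(U,H)$ and $I$ is a function
of $(V,H,a)$, two applications of this rule show that $G_1:=(H,a,I)$ is
separating. In the same way $G_0:=(H,b,I)$ is separating.

Let $G:=(H,\min(a,b),I)$. For $i=0,1$, the event $\{I=i\}$ belongs to both
$\sigma(G)$ and $\sigma(G_i)$, and $G=G_i$ on it. The two $\sigma$-fields thus
contain the same subsets of this event, so
$\E[\,\cdot\mid G]=\E[\,\cdot\mid G_i]$ almost surely on it. Hence \eqref{ci},
with $G$ in place of $H$, holds both on $\{I=0\}$ and on $\{I=1\}$.\qed

\subsection{Proof of Theorem~\ref{clocks}}\label{appA2}

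Fix $t$. Order the pairs (time, label) by time, breaking ties by a fixed order
of the labels, and adjoin a largest element $\infty$. Let $\tau_j$ be the time
of the $j$th visible reaction in $(0,t]$, and let $Y_j$ be its (time, label)
pair. If there are fewer than $j$ such reactions, set $\tau_j:=t$ and
$Y_j:=\infty$. Put $\tau_0:=0$ and $H_j:=(Y_1,\dots,Y_j)$. We show by induction
that
\begin{equation}\label{ind}
U\indep V\mid H_j,\qquad j\ge0.
\end{equation}
For $j=0$ this is the independence of the clocks. Assume it for $j-1$.

Consider the run of $\M_A$ with the frozen input
$s\mapsto z_A(\min(s,\tau_{j-1}))$. Let $a$ be the least (time, label) pair
among its visible reactions in $(\tau_{j-1},t]$, or $\infty$ if there are none.
Define $b$ in the same way from $\M_B$ and $z_B$. By Lemma~\ref{sides}(d), both
frozen inputs are measurable functions of $H_{j-1}$. So $a$ is a measurable
function of $(U,H_{j-1})$, and $b$ of $(V,H_{j-1})$.

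Since $N^{D^*}$ is constant on $[\tau_{j-1},\tau_j)$, Lemma~\ref{sides}(d) also
shows that the frozen inputs agree with $z_A$ and $z_B$ on $[0,\tau_j)$. By
\eqref{own} and (C), the two runs agree with the corresponding components of
$N$ on the closed interval $[0,\tau_j]$. If $Y_j=\infty$, this gives
$a=b=\infty$. Otherwise $N$ has exactly one visible reaction in
$(\tau_{j-1},\tau_j]$. The side to which it belongs proposes $Y_j$, and the
other side proposes something strictly larger. In both cases
\[
Y_j=\min(a,b).
\]
Moreover, $a\le b$ exactly when $Y_j=\infty$ or the $j$th visible reaction
belongs to $\M_A$. By Lemma~\ref{sides}(c), $1\{a\le b\}$ is therefore a
function of $Y_j$. Lemma~\ref{race} now gives \eqref{ind} for $j$.

The $\sigma$-fields $\sigma(H_j)$ increase and together generate $\F_t^{D^*}$.
Write \eqref{ci} with $H=H_j$ and let $j\to\infty$. Martingale convergence,
applied to each of the three conditional expectations, yields
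$U\indep V\mid\F_t^{D^*}$.\qed

\section{Additional proof}\label{appB}

\begin{proof}[Proof of Proposition~\ref{extra}]
The first claim is Corollary~\ref{main} with every $\lambda_m$ identically $1$
on $\mathbb{Z}^{\V}$.

For the second, let $\psi_i$ be the product of the factors in \eqref{lik} with
$m\in\M_i$. By Lemma~\ref{sides}(a), $\psi_A$ is a measurable function of the
paths on $[0,t]$ of $X^{A\cup D}$ and $(N_m)_{m\in\M_A}$. The paths of
$X^{A\cup D}$, $z_A$ and $z_B$ are measurable with respect to
$\F_t^A\vee\F_t^{D^*}$. So is the path of $W:=\sum_{k\in\M_A}S_kN_k$, because
\[
W^{A\cup D}=(X-z_A)^{A\cup D},\qquad W^{B\cup D}=z_B-X(0).
\]
The $S_k$ are distinct and nonzero, so for $m\in\M_A$ the process $N_m$ counts
the jumps of $W$ equal to $S_m$. This proves the claim for $\psi_A$.
Interchanging $A$ and $B$ in this paragraph proves it for $\psi_B$.
\end{proof}

\end{document}
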